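# Continued Fractions with a Rational Law for Gamma Quotients and Hurwitz Zeta Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stieltjes and Ramanujan expanded $\zeta(2,x)$, $\zeta(3,x)$ and certain quotients of gamma functions in continued fractions whose coefficients are rational functions of the index. We prove that their list is complete. A gamma quotient has a Jacobi fraction of this kind only if it reduces to Ramanujan's Entry 33 or Entry 35, and $\zeta(s,x)$ has none for $s\ge4$. Both results follow from a classification of all such fractions that satisfy a Riccati difference equation. For Stieltjes' fraction for $\log\Gamma$ and its polygamma analogues, we also exclude laws that are rational on residue classes of any period.

## 1. Introduction

Chapter 12 of Ramanujan's second notebook contains a group of continued fractions for quotients of gamma functions [1, Entries 25, 26, 33–35, 39]. Stieltjes had found similar expansions of the Hurwitz zeta functions $\zeta(2,x)$ and $\zeta(3,x)$, which underlie Apéry's theorem and its $p$-adic analogues [2, 12]. In all these formulas the $n$-th coefficients are rational functions of $n$.

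Masson [11] related Ramanujan's fractions to Wilson polynomials, and many variants appear in Cao, Tanigawa and Zhai [3] and in Cohen [4]. These are existence results. For other gamma quotients the computed coefficients show no pattern [3, §4.3]. No law is known for the coefficients $\frac1{12},\frac1{30},\frac{53}{210},\dots$ of Stieltjes' fraction for $\log\Gamma$ [15]. Nor is one known for the polygamma fractions of order at least three [8], as Grigutis, Matiyasevich and Turčinskas recently noted [6]. In this article we prove that no further rational laws exist.

A *rational law* is a pair $(\alpha,\beta)$ of elements of $K:=\mathbb C(n)$ with $\beta\ne0$. It defines a series

$$F(n)=F(n;z):=\cfrac1{z-\alpha(n)-\cfrac{\beta(n+1)}{z-\alpha(n+1)-\cdots}}\ \in K((1/z)).$$

For every large integer $m$ we obtain a *tail* $F(m;z)\in\mathbb C((1/z))$. Two series are *equivalent* over a field if they are related by a Möbius transformation with coefficients in that field. All tails of one law are equivalent over $\mathbb C(z)$.

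**Definition 1.1.** A series $G\in\mathbb C((1/x))$ *admits a rational law* if it is equivalent over $\mathbb C(x)$ to $F(m;z(x))$ for some rational law and some nonconstant polynomial $z(x)$.

This allows an arbitrary initial segment and requires no convergence. By contraction it covers the fractions $a_0/(x+a_1/(x+\cdots))$ with $a_{2n}$ and $a_{2n+1}$ rational in $n$.

**Definition 1.2.** A *gamma quotient* is a series $G\in\mathbb C((1/x))\setminus\mathbb C(x)$ such that $G(x+h)/G(x)\in\mathbb C(x)$ for some $h\neq0$.

Up to a constant, such a $G$ is the asymptotic series of a product $\prod\Gamma(x/h+a_i)/\Gamma(x/h+b_i)$ with $\sum(a_i-b_i)\in\mathbb Z$. We identify these products, and $\zeta(s,x)$, with their asymptotic series.

**Problem I.** Which gamma quotients and Hurwitz zeta functions admit a rational law?

Each of these series satisfies, after scaling $x$, a *Riccati equation*

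$$G(x+1)=\frac{aG(x)+b}{cG(x)+d},\qquad a,b,c,d\in\mathbb C(x),\quad ad-bc\ne0. \tag{1}$$

Equivalence preserves this property, so Problem I leads to the following.

**Problem II.** Find all rational laws whose tails $F(m;z(x))$ satisfy a Riccati equation.

Equation (1) defines the Laguerre–Hahn class on a lattice. Magnus [10] identified the members of this class for which the equation has coefficients of lowest degree. In Problem II the degrees are unrestricted.

## 2. Main Results

We call the laws in Table 1 *classical*. They are of associated Meixner, Hahn, dual Hahn and Wilson type, limiting cases included. The parameters are complex numbers with $\beta\not\equiv0$.

| type | $\varepsilon$ | $\alpha(n)$ | $\beta(n)$ |
|---|---|---|---|
| (M) | 1 | $a(n+\frac12)$ | $\frac{a^2-1}4n^2+b_1n+b_0$ |
| (H) | 1 | $\frac r{n(n+1)}$ | $\big(-\frac14n^4+b_2n^2+b_1+\frac{r^2}{n^2}\big)/(4n^2-1)$ |
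| (D) | 2 | $-2n(n+1)-a-\frac34$ | $n^4+an^2+b_1n+b_0$ |
| (W) | 2 | $-\frac{n(n+1)}2-a-\frac14+\frac r{n(n+1)}$ | $\big(\frac14n^6+an^4+b_2n^2+b_1+\frac{r^2}{n^2}\big)/(4n^2-1)$ |

*Table 1. The classical laws.*

The first result solves Problem II.

**Theorem 2.1.** *Let $z(x)$ be a polynomial of degree $\varepsilon\ge1$. Suppose that the tails $F(m;z(x))$ of a rational law satisfy a Riccati equation. Then $\varepsilon\le2$, and $F(m;z)$ is equivalent over $\mathbb C(z)$ to $F^0(m+\nu;y^\varepsilon)$ for large $m$. Here $F^0$ belongs to a classical law with the same $\varepsilon$, $\nu\in\mathbb C$, $y$ is an affine function of $x$, and $y^\varepsilon$ is an affine function of $z(x)$.*

*Conversely, $F^0(m+\nu;x^\varepsilon)$ satisfies a Riccati equation for every classical law.*

The next two results solve Problem I.

**Theorem 2.2.** *A gamma quotient admits a rational law if and only if an affine change of $x$ and multiplication by a rational function bring it to one of the forms*

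$$\frac{\Gamma(x+a)\Gamma(x-a)}{\Gamma(x+b)\Gamma(x-b)}, \tag{2}$$

$$\prod_{i=1}^4\frac{\Gamma(x+a_i)}{\Gamma(x-a_i)},\qquad a_1+a_2+a_3+a_4=0. \tag{3}$$

These are the quotients in Ramanujan's Entries 33 and 35.

**Theorem 2.3.** *For an integer $s\ge2$, the function $\zeta(s,x)$ admits a rational law if and only if $s=2$ or $s=3$.*

A sequence is *quasi-rational* if, for some $L$, it agrees eventually with a rational function of $n$ on each residue class modulo $L$. For $k\ge-1$ put

$$\Phi_k(x):=\sum_{j\ge0}\frac{B_{2j+2}\,(2j+k+1)!}{(2j+2)!\;x^{2j+1}}=\cfrac{a_0}{x+\cfrac{a_1}{x+\cdots}}, \tag{4}$$

where the $B_j$ are Bernoulli numbers. Thus $\Phi_{-1}$ is Stirling's series. For $k\ge0$, $\Phi_k$ is the corresponding remainder of the polygamma function $\psi^{(k)}$, multiplied by $\pm x^{k+1}$.

**Theorem 2.4.** *The sequence $(a_n)$ in (4) is quasi-rational if and only if $k=1$ or $k=2$.*

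Theorem 2.1 is proved in §§3–6, Theorems 2.2 and 2.3 in §7, and Theorem 2.4 in §8. The main point is that a pole of the law which cannot be removed forces the fraction to coincide with its own backward continuation.

Some of the tools have earlier sources. The relations (9) below are a form of those of Magnus [10]. Our equivalences are the rational spectral transformations of Zhedanov [16]. Comparison of left and right solutions along a $\mathbb Z$-orbit is used by van Hoeij [7], and symmetric difference equations are studied by Rains [13]. The removal of apparent poles is analogous to the argument of Duistermaat and Grünbaum [5].

## 3. The Dual Fraction and an Intertwining Matrix

Define the *dual fraction* by $F^*(n)=1/\big(z-\alpha(n-1)-\beta(n-1)F^*(n-1)\big)$, and put

$$A=\begin{pmatrix}z-\alpha&-\beta\\1&0\end{pmatrix},\quad f=\beta F,\quad q=\binom f1,\quad p=\binom1{F^*},\quad \ell=(1,-f).$$

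An omitted argument is $n$. We have

$$Aq=f\,q(n+1),\qquad Ap=p(n+1)/F^*(n+1),\qquad \ell(n+1)A=\ell/F. \tag{5}$$

A non-terminating continued fraction is not a rational function of $z$. It remains irrational after the substitution $z=z(x)$, because this map is totally ramified at infinity.

Fix $z(x)$ of degree $\varepsilon$. After rescaling the law we may suppose it monic. The superscripts $-$ and $+$ indicate the substitutions $z=z(x)$ and $z=z(x+1)$.

**Lemma 3.1.** *An irrational solution $G$ of (1) is not quadratic over $\mathbb C(x)$. Hence a Möbius transformation over $\mathbb C(x)$ is determined by its value at $G$.*

*Proof.* Otherwise a field $\mathbb C(x,\sqrt D)$, with $D$ a squarefree nonconstant polynomial, would be stable under $x\mapsto x+1$. Then $D(x+1)/D(x)$ would be a square, which is impossible. □

**Lemma 3.2.** *The tails $F(m;z(x))$ satisfy a Riccati equation if and only if*

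$$C(n+1)A^-=A^+C \tag{6}$$

*has a nonzero solution $C\in M_2(K[x])$. For any such solution, $\det C$ is a nonzero element of $\mathbb C[x]$, and there are $c,c'\in K((1/x))$ with*

$$\ell^+C=c\,\ell^-,\quad Cq^-=c'q^+,\quad cc'=\det C,\quad \frac{c(n+1)}{c(n)}=\frac{c'(n)}{c'(n+1)}=\frac{F^-}{F^+}. \tag{7}$$

*Proof.* Let $C\ne0$ satisfy (6), so that $\det C$ is independent of $n$. By (5), $e=\ell^+Cq^-$ satisfies $e(n+1)f^-=e/F^+$. Comparing degrees in $x$ gives $e=0$, and hence the first three identities in (7). If $c$ or $c'$ vanished, then $q^\pm$ would span the image or the kernel of $C$, and $F$ would be rational. So $\det C\neq0$, and the last identity follows from (5). The relation $Cq^-=c'q^+$ is a Riccati equation for $f(\mu)$ whenever $\operatorname{Re}\mu$ is large.

Conversely, a Riccati equation for a tail gives $C_m\in M_2(\mathbb C[x])$, of nonzero determinant, with $C_mq^-(m)\parallel q^+(m)$. Define $C_n$ for integers $n>m$ by (6). These matrices are polynomial in $x$, since $\det A=\beta$, and they satisfy (7) with sequences $c_n,c'_n\in\mathbb C((1/x))$.

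Write $\Theta_{n-1}$ for the lower left entry of $C_n$. By (6) its upper right entry is $-\beta(n)\Theta_n$. By (7) its diagonal entries are $c_n+f^+\Theta_{n-1}$ and $c'_n-f^-\Theta_{n-1}$, and

$$\Theta_n=c_nF^--c'_nF^++\beta F^+F^-\Theta_{n-1}.$$

The degrees of $c_n$ and $c'_n$ are constant, so those of $\Theta_n$ are bounded. Iterate the last formula a fixed number of times, until the remainder has negative degree, and use (7). This shows that the coefficients of $C_n$ are $K$-linear combinations of finitely many leading coefficients of $c_n$ and $c'_n$. Here we identify sequences that agree for large $n$.

List these leading coefficients as $h_1,h_2,\dots$, first those of $c_n$ and then those of $c_n'$, each in order of decreasing degree. Let $V_i$ be the $K$-span of $h_1,\dots,h_i$. Since $F^-/F^+=1+O(1/x)$, we have $h_i(n+1)-h_i(n)\in V_{i-1}$. Take the least $i$ such that all coefficients of $C_n$ lie in $V_i$. Then $C_n\equiv h_i(n)C(n)$ modulo $V_{i-1}$ for a nonzero $C\in M_2(K[x])$, and this $C$ satisfies (6). □

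From here to the end of §6 we assume that such a matrix $C$ is given.

**Lemma 3.3.** *There is $V\in1+z^{-1}K[[1/z]]$ such that $V(n+1)/V(n)=zF(n)$.*

*Proof.* Write $\log(zF)=\sum_{j\ge1}g_j(n)z^{-j}$, and let $\Delta$ be the forward difference in $n$. Take logarithms in the last identity of (7). Since $\mathbb C\subset\Delta K$, every coefficient of

$$\sum_j g_j(n)\big(z(x)^{-j}-z(x+1)^{-j}\big)$$

lies in $\Delta K$. The series in parentheses have distinct degrees. So by induction $g_j=\Delta S_j$ with $S_j\in K$, and we take $V=\exp\sum S_jz^{-j}$. □

## 4. Growth of the Coefficients

Put $z^\pm=\bar z\pm\delta$. Written out, (6) says that

$$C=\begin{pmatrix}\tau+\Omega&-\beta\Theta\\ \Theta(n-1)&\tau-\Omega\end{pmatrix}, \tag{8}$$

where

$$\begin{gathered}\Delta\tau=\delta\Theta,\qquad \Omega(n+1)+\Omega=(\bar z-\alpha)\Theta,\\ (\bar z-\alpha)\Delta\Omega-\beta(n+1)\Theta(n+1)+\beta\,\Theta(n-1)=\delta\big(\tau(n+1)+\tau\big).\end{gathered} \tag{9}$$

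We have $\Theta\neq0$, for otherwise (9) gives $C=0$. Given the first two equations, the third says exactly that

$$\det C=\tau^2-\Omega^2+\beta\,\Theta\,\Theta(n-1) \tag{10}$$

is independent of $n$.

Table 2 gives solutions for the classical laws, with $z=x^\varepsilon$ and $u:=x+\frac12$. Here $(\bar z,\delta)=(u,\frac12)$ if $\varepsilon=1$, and $(\bar z,\delta)=(u^2+\frac14,u)$ if $\varepsilon=2$. Substitution verifies each row. This proves the converse part of Theorem 2.1.

| | $\Theta$ | $\Omega$ | $\tau-\tau_0$ | $\tau_0$ | $\det C-\tau_0^2$ |
|---|---|---|---|---|---|
| (M) | $1$ | $\frac{u-an}2$ | $\frac n2$ | $-\frac{au}2-b_1$ | $b_0-\frac{u^2}4$ |
| (H) | $2n+1$ | $nu-\frac rn$ | $\frac{n^2}2$ | $u^2-b_2$ | $2ru+b_1$ |
| (D) | $1$ | $n^2+\frac{u^2+a}2$ | $un$ | $-\frac{b_1}{2u}$ | $b_0-\frac{(u^2+a)^2}4$ |
| (W) | $2n+1$ | $\frac{n^3}2+n(u^2+a)-\frac rn$ | $un^2$ | $\frac{(u^2+a)^2-r-b_2}{2u}$ | $2r(u^2+a)+b_1$ |

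*Table 2. Intertwining matrices of the classical laws.*

**Lemma 4.1.** *One of the following holds as $n\to\infty$.*

1. *$\varepsilon=1$, $\alpha=an+O(1)$ and $\beta=bn^2+O(n)$, with $a^2\ne4b$.*
2. *$\varepsilon=2$, $\deg\alpha=2$ and $4\beta=\alpha(n)\alpha(n-1)+O(n^2)$.*

*Proof.* Put $d=\max(\varepsilon,\deg\alpha,\frac12\deg\beta)$. Let $a$ and $b$ be the coefficients of $n^d$ in $\alpha$ and of $n^{2d}$ in $\beta$, and put $D=(x^\varepsilon-an^d)^2-4bn^{2d}$. Give $n$ weight $1$ and $x$ weight $d/\varepsilon$. Let $\Theta_0\in\mathbb C[x,n^{\pm1}]$ be the part of highest weight in the expansion of $\Theta$ at $n=\infty$.

Apply $\Delta$ to the third equation of (9) and use the other two. The terms of highest weight give, with $'=\partial_n$,

$$(2D\Theta_0'+D'\Theta_0)'=\begin{cases}2\varepsilon^2x^{2\varepsilon-2}\Theta_0&(d=\varepsilon),\\0&(d>\varepsilon).\end{cases} \tag{11}$$

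The lowest power $n^{t_0}$ in $\Theta_0$ must satisfy $t_0(t_0-1)=0$. So the highest power $n^{t_1}$ has $t_1\ge0$. Let $e=\deg_nD\in\{0,d,2d\}$. The left side of (11) has degree at most $t_1+e-2$ in $n$. Its coefficient in that degree is a nonzero multiple of $(2t_1+e)(t_1+e-1)$.

If $d>\varepsilon$, then $e\ge d>1$, which contradicts (11). Hence $d=\varepsilon$, and (11) forces $e=2$. So either $\varepsilon=1$ and $a^2\ne4b$, or $\varepsilon=2$ and $a^2=4b\ne0$.

In the latter case let $t=\deg_n\Theta\ge0$. Then $\tau=O(n^{t+1})$ and $\Omega=O(n^{t+2})$. By (9) and (10),

$$\begin{aligned}(\bar z-\alpha(n))(\bar z-\alpha(n-1))\,\Theta\,\Theta(n-1)&=(\Omega(n+1)+\Omega)(\Omega+\Omega(n-1))\\&=4\Omega^2+O(n^{2t+2})\\&=4\beta\,\Theta\,\Theta(n-1)+O(n^{2t+2}).\end{aligned}$$

This gives the last assertion. □

Put $E=\operatorname{diag}(1,n)$ if $\varepsilon=1$, and $E=\begin{pmatrix}1&0\\n&n\alpha(n-1)/2\end{pmatrix}$ if $\varepsilon=2$. Lemma 4.1 yields

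$$E(n+1)AE^{-1}=\begin{cases}nA_\infty+O(1)&(\varepsilon=1),\\ -\frac\alpha2\big(I+S(z)/n+O(n^{-2})\big)&(\varepsilon=2),\end{cases} \tag{12}$$

where $A_\infty\in M_2(\mathbb C)$ and $S(z)=\begin{pmatrix}0&1\\ \kappa(z-z_0)-\frac14&1\end{pmatrix}$. The constants $\kappa\ne0$ and $z_0$ depend only on the law.

**Lemma 4.2.** *If $\varepsilon=2$, then $z(x)-z_0$ is the square of an affine function of $x$.*

*Proof.* Let $C_\infty n^t$ be the leading term of $ECE^{-1}$. By (6) and (12), $tC_\infty=S^+C_\infty-C_\infty S^-$. The eigenvalues of $S$ are $\frac12\pm\sqrt{\kappa(z-z_0)}$. Hence, for suitable branches,

$$t=\sqrt{\kappa(z^+-z_0)}-\sqrt{\kappa(z^--z_0)}.$$

Since $z^+\neq z^-$, we have $t\ne0$, and the sum of the two roots is $\kappa(z^+-z^-)/t$. So both roots are polynomials in $x$. □

## 5. Poles and Reflection Symmetry

Fix an orbit $\nu+\mathbb Z$. For a large integer $J$ put $B(n)=A(n+J-1)\cdots A(n-J)$. The order of $\det B$ at $n=\nu$ is the total order of $\beta$ along the orbit. We call the orbit *regular* if $B$ has no pole at $n=\nu$, and *polar* otherwise.

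**Lemma 5.1.** *If $\operatorname{Re}\mu$ is large, then $(\partial_nf)(\mu)$ is not a polynomial of degree at most two in $f(\mu)$ over $\mathbb C(x)$.*

*Proof.* Let $\varphi_n$ be the Möbius transformation with matrix $C(n)$, so that $f^+=\varphi_n(f^-)$. Suppose that $\partial_nf^-=Q_x(f^-)$ at $n=\mu$, with $\deg Q_x\le2$. Then at $n=\mu$ the identity

$$Q_{x+1}(\varphi_n(T))=\partial_n\varphi_n(T)+\varphi_n'(T)Q_x(T)$$

holds for $T=f^-$. After division by $\varphi_n'(T)$ both sides are polynomials of degree at most two in $T$. By Lemma 3.1 the identity therefore holds for all $T$.

Differentiate it in $T$, put $T=f^-$, and divide by $\varphi_n'(f^-)$. With $g(x)=Q_x'(f^-)$ we obtain

$$g(x+1)-g(x)=\frac d{dn}\log\varphi_n'(f^-(n))\Big|_{n=\mu}.$$

By (7), $\varphi_n'(f^-)=c^2/\det C$ and $c(n+1)/c(n)=1+\varepsilon/x+\cdots$. So the right side is $2\varepsilon/x+\cdots$. But the difference of a Laurent series has no term in $1/x$. □

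**Proposition 5.2.** *Suppose that there is a polar orbit. After a translation of $n$ we have*

$$\alpha(n)=\alpha(-n),\qquad\beta(n)=\beta(1-n),\qquad F^*(n)=F(1-n). \tag{13}$$

*The only possible polar orbits are then $\mathbb Z$ and $\frac12+\mathbb Z$. On a polar orbit $B$ has a simple pole. Its residue is invertible and maps $p(\nu-J)$ to a multiple of $q(\nu+J)$.*

*Proof.* Let $V$ be as in Lemma 3.3, and put $U=1/(V\,\ell p)\in1+z^{-1}K[[1/z]]$. By (5), $U(n+1)/U(n)=1/(zF^*(n+1))$ and

$$\ell(n+J)\,B(n)\,p(n-J)=\frac{z^{2J}}{V(n+J)\,U(n-J)}. \tag{14}$$

Each coefficient of $\log V$ is a rational function whose difference is regular at $\nu+j$ for all $j\ge J$. It is therefore regular at $\nu+J$. In the same way the coefficients of $\log U$ are regular at $\nu-J$. Thus (14) is regular at $n=\nu$.

Write $B=(n-\nu)^{-e}B_0$ with $e\ge1$ and $B_0(\nu)\ne0$. Then

$$\ell(n+J)B_0(n)p(n-J)\equiv0\pmod{(n-\nu)^e}. \tag{15}$$

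If $B_0(\nu)$ had rank one, then $F(\nu+J)$ or $F^*(\nu-J)$ would be rational. So $B_0(\nu)$ is invertible. Its determinant does not involve $z$, so it belongs to $GL_2(\mathbb C[z])$.

We now use Serret's theorem for power series [14]: if two irrational elements of $\mathbb C((1/z))$ are related by a matrix in $GL_2(\mathbb C[z])$, then their complete quotients agree from some point on, up to constant factors and a shift of index. It gives $F(\nu+i)=F^*(\nu-i')$ for some large integers $i,i'$. Comparing coefficients, we find for all $j\ge0$ that

$$\alpha(\nu+i+j)=\alpha(\nu-i'-1-j),\qquad\beta(\nu+i+1+j)=\beta(\nu-i'-1-j).$$

Since $\alpha$ and $\beta$ are rational, this is (13) with centre $\nu+(i-i'-1)/2$. The centre is unique, because $\alpha$ and $\beta$ are not both constant by Lemma 4.1. After moving it to $0$, we may take $\nu\in\{0,\frac12\}$ for every polar orbit.

Finally suppose $e\ge2$, and put $\mu=\nu+J$. By (13) and (15),

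$$f(\mu+t)\equiv M_t(f(\mu-t))\pmod{t^2}$$

for a Möbius transformation $M_t$ over $\mathbb C(z)[t]/(t^2)$. Lemma 3.1 shows that $M_0$ is the identity. The terms in $t$ then express $2(\partial_nf)(\mu)$ as a polynomial of degree at most two in $f(\mu)$, contrary to Lemma 5.1. □

## 6. Reduction to the Classical Laws

Put $\Bbbk=\mathbb C(z)$. On row vectors $\phi\in\Bbbk(n)^2$ define $\sigma\phi=\phi(n+1)A(n)$. We seek a vector that satisfies a classical three-term relation.

**Lemma 6.1.** *If $\phi\ne0$, then $\phi$ and $\sigma\phi$ are linearly independent. Suppose moreover that*

$$X\sigma\phi+Y\sigma^{-1}\phi=Z\phi,$$

*where $X,Y\in K^\times$ and $Z$ is a quotient of an element of $\Bbbk[n]$ by an element of $\mathbb C[n]$. Then $Z=g\cdot(z-\alpha^0)$ with $g,\alpha^0\in K$, and $g/X\to1$ as $n\to\infty$. Furthermore $F$ is equivalent over $K(z)$ to the fraction of the law $(\alpha^0,\beta^0)$, where*

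$$\beta^0(n+1)=\frac{X(n)Y(n+1)}{g(n)g(n+1)}.$$

*Proof.* The series $\phi p$ and $\phi q$ are nonzero by irrationality. By (5), $(\sigma\phi)p/\phi p$ has degree $1$ in $z$, with leading coefficient of the form $h(n+1)/h(n)$, whereas $(\sigma\phi)q/\phi q$ has degree $-1$. This proves independence. It also gives $Z=gz+O(1)$ as $z\to\infty$, with $g/X=h(n+1)/h(n)$.

At any point $z=z_1\in\mathbb C$ the vectors $\sigma^j\phi$, $j\geq 0$, have poles of bounded order. If $Z$ had a pole there, the three-term relation would make the pole orders of their coordinates in the basis $\phi,\sigma^{-1}\phi$ unbounded. Hence $Z$ is linear in $z$.

Finally $\rho=\phi q/(\sigma^{-1}\phi)q$ is equivalent to $F$, has degree $-1$, and satisfies $\rho=Y/(Z-X\rho(n+1))$. So $g\rho/Y$ is the fraction of $(\alpha^0,\beta^0)$. □

For $\mu\in\mathbb C$ let $\mathcal O_\mu$ be the local ring of $\Bbbk[n]$ at $n=\mu$, with parameter $t=n-\mu$. For large $J$ define the right and left lattices

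$$R_\mu=\sigma^J\mathcal O_{\mu+J}^2,\qquad L_\mu=\sigma^{-J}\mathcal O_{\mu-J}^2.$$

Their relative position is given by $B$. Thus $R_\mu\subset L_\mu$ on a regular orbit, and $R_\mu=t^{-1}L_\mu$ on a polar one.

Order $\mathbb C$ lexicographically by real and imaginary parts. We shall define a $\Bbbk[n]$-lattice $\Lambda$ by its localizations. We take $\Lambda_\mu=L_\mu$ for $\mu<0$, $\Lambda_\mu=R_\mu$ for $\mu>0$, and the standard lattice at all primes not of the form $n-\mu$. Almost all of these are standard. The lattice $\Lambda_0$ is specified below.

The rows of $E$ span a lattice at $n=\infty$. Every vector bundle on $\mathbb P^1_\Bbbk$ splits, so $\Lambda$ has a *reduced basis* $\phi_1,\phi_2$. This means that $n^{-e_1}\phi_1,n^{-e_2}\phi_2$ is a basis at infinity for some integers $e_1\le e_2$. If $e_1=e_2$, any change of basis in $GL_2(\Bbbk)$ preserves this property.

### 6.1. The case without polar orbits

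**Proposition 6.2.** *If all orbits are regular, then $F$ is equivalent over $K(z)$ to the fraction of a law with $\alpha^0,\beta^0\in\mathbb C[n]$.*

*Proof.* Take $\Lambda_0=L_0$. Then $\sigma\Lambda\subset\Lambda$, so $\sigma\phi_i=\sum_j\mathcal A_{ij}\phi_j$ with $\mathcal A\in M_2(\Bbbk[n])$. The determinant $\omega$ of the basis has all its zeros and poles in $\mathbb C$. Hence $\det\mathcal A=\beta\,\omega(n+1)/\omega(n)$ lies in $\mathbb C[n]$ and has degree $\deg\beta$. By Lemma 6.1 and (12),

$$0\le\deg\mathcal A_{12}\le1+e_1-e_2.$$

If $e_1<e_2$, then $\mathcal A_{12}$ is constant in $n$. If $e_1=e_2$ and $\varepsilon=1$, we arrange this by triangularizing the coefficient of $n$ in $\mathcal A$, which is conjugate to $A_\infty$. In both cases

$$\sigma^2\phi_1=(\mathcal A_{11}(n+1)+\mathcal A_{22})\,\sigma\phi_1-(\det\mathcal A)\,\phi_1.$$

Let $e_1=e_2$ and $\varepsilon=2$. Write $\det\mathcal A=(n-\mu)b(n)$, and choose the basis so that the first row of $\mathcal A(\mu)$ vanishes. Then $\phi_1$ and $\psi=\sigma\phi_1/(n-\mu)$ form a basis of $\Lambda$. We have $\sigma\psi=Z\psi-b\phi_1$ with $Z\in\Bbbk[n]$, and so

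$$\sigma^2\psi=Z(n+1)\,\sigma\psi-(n-\mu)b(n+1)\,\psi.$$

In each case Lemma 6.1 applies with $X=1$. The function $g$ is a polynomial tending to $1$, so $g=1$. □

### 6.2. The symmetric case

**Proposition 6.3.** *If there is a polar orbit, then after a translation of $n$ the series $F$ is equivalent over $K(z)$ to the fraction of a law*

$$\alpha^0=a\big(n(n+1)\big)+\frac r{n(n+1)},\qquad\beta^0=\frac{b(n^2)}{n^2(4n^2-1)}, \tag{16}$$

*where $a$ and $b$ are polynomials and $b(0)=r^2$.*

*Proof.* Normalize as in (13), and put $\theta=n+\frac12$. Factor $\beta=P(n-1)P(-n)$ with $P\in K$. Lemma 4.1 gives $\deg P=\varepsilon$. With $\hat\sigma=P^{-1}\sigma$ and $v=(1,0)$ we have

$$P(n)\hat\sigma v+P(-n)\hat\sigma^{-1}v=(z-\alpha)v. \tag{17}$$

Hence there is an involution $\iota$, semilinear over $n\mapsto-n$, with $\iota v=v$ and $\iota\hat\sigma\iota=\hat\sigma^{-1}$. The involution $\hat\sigma\iota$ is semilinear over $\theta\mapsto-\theta$.

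**Step 1: the lattice.** In this proof define $L_\mu$ and $R_\mu$ using $\hat\sigma$, so that $\iota L_\mu=R_{-\mu}$. Let $m_\mu$ be the total order of $P$ along $\mu+\mathbb Z$. On a regular orbit $t^{m_\mu}R_\mu\subset L_\mu$, and $m_\mu\ge0$ if $2\mu\in\mathbb Z$. On a polar orbit $m_\mu=-1$ and $R_\mu=L_\mu$.

Suppose that $\mu\in\{0,-\frac12\}$ lies on a polar orbit. We claim that the involution fixing $\mu$ acts on $R_\mu/tR_\mu$ as a scalar. Pairing with $q(\mu+J)$ defines a $\Bbbk$-linear map $\xi:R_\mu/tR_\mu\to\mathbb C((1/z))$, which is injective by irrationality. Pairing with $p(\mu-J)$ defines a similar map $\xi^*$ on $L_\mu/tL_\mu$. The involution exchanges these maps up to a factor, since $F^*(n)=F(1-n)$. They are proportional by Proposition 5.2. So the involution multiplies the injective map $\xi$ by a scalar, and it cannot have both eigenvalues $1$ and $-1$.

Let $\Lambda_0$ be spanned by the $\iota$-invariant elements of $\Lambda'=L_0+R_0$. Then $n\Lambda'\subset\Lambda_0\subset\Lambda'$. If $\mathbb Z$ is polar, the claim shows that $\Lambda_0$ is $\Lambda'$ or $n\Lambda'$. By descent, $\Lambda$ has a basis of $\iota$-invariant vectors.

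The lattice at infinity also has an invariant basis, namely $v,\ v'+\iota v'$. Here $v'=\hat\sigma^{-1}v$ if $\varepsilon=1$. If $\varepsilon=2$, then $v'=n(v-\eta\hat\sigma^{-1}v)$ with $\eta=-\lim\alpha/(2P)=\pm1$. Indeed $v,v'$ is a basis at infinity, and $\iota v'\equiv v'$ modulo $1/n$ by (17) and (12) respectively. Reducing over $\Bbbk[n^2]$, we obtain an invariant reduced basis $\phi_1,\phi_2$ with $e_1$ and $e_2$ even.

**Step 2: the matrix.** Write the matrix of $\hat\sigma$ in this basis as $\mathcal A/Q$, where $Q\in K$ and the entries of $\mathcal A$ are coprime polynomials over $\Bbbk$. Along an orbit with $2\mu\notin\mathbb Z$, the total order of $Q$ is at most $m_\mu$. Along $\mathbb Z$ it is at most $m_0+1$, by the description of $\Lambda_0$. Along $\frac12+\mathbb Z$ it is at most $m_{1/2}$ if this orbit is regular, and it is $0=m_{1/2}+1$ if the orbit is polar.

Regard $\mathcal A$ and $Q$ as functions of $\theta$. Since $\mathcal A/Q$ is also the matrix of $\hat\sigma\iota$, we have $\mathcal A(-\theta)\mathcal A(\theta)=Q(\theta)Q(-\theta)I$. Coprimality gives

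$$\mathcal A(-\theta)=\pm\operatorname{adj}\mathcal A(\theta),\qquad\det\mathcal A=\pm Q(\theta)Q(-\theta), \tag{18}$$

with the same sign in both. If $\frac12+\mathbb Z$ is polar, the sign is $+$ by the claim in Step 1. If the sign is $-$, multiply $\mathcal A$ and $Q$ by $\theta$. In all cases we then have (18) with the sign $+$, and

$$\deg Q\le\deg P+2=\varepsilon+2.$$

Thus $\mathcal A=\chi(\theta^2)I+\theta N(\theta^2)$ with $N$ traceless. The entry $\mathcal A_{12}$ is odd and nonzero. By (12), its degree is at most $\deg Q+1-\varepsilon+e_1-e_2\le3+e_1-e_2$.

If $\mathcal A_{12}$ has degree one, put $\pi=1$. Otherwise $e_1=e_2$, $\deg Q=\varepsilon+2$, and $\det\mathcal A$ has a root $\theta_0\in\mathbb C$. The eigenvalues of $N(\theta_0^2)$ lie in $\Bbbk$. Indeed they are $\pm\chi(\theta_0^2)/\theta_0$ if $\theta_0\ne0$, while $\det N(0)\in\mathbb C$ if $\theta_0=0$. A constant change of basis therefore makes $N_{12}(\theta_0^2)=0$ and $\mathcal A_{11}(\theta_0)=0$. In this case put $\pi=\theta-\theta_0$.

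In both cases we can write

$$\mathcal A_{12}=c_0\,\theta\,\pi(\theta)\pi(-\theta),\qquad\mathcal A_{11}=\pi H,\qquad Q=\pi Q_1,$$

with $c_0\in\Bbbk^\times$ and $H\in\Bbbk[\theta]$. By (18),

$$Q_1(\theta)Q_1(-\theta)=H(\theta)H(-\theta)-c_0\,\theta\,\mathcal A_{21}. \tag{19}$$

So the left side is a polynomial, and $H(0)^2=Q_1(0)^2$.

**Step 3: the three-term relation.** Eliminate $\phi_2$ between $Q\hat\sigma\phi_1=\mathcal A_{11}\phi_1+\mathcal A_{12}\phi_2$ and its image under $\iota$. The result is

$$P^0(n)\hat\sigma\phi_1+P^0(-n)\hat\sigma^{-1}\phi_1=\big(Z_1(n)+Z_1(-n)\big)\phi_1,$$

where

$$P^0=\frac{Q_1(\theta)\,\pi(\theta-1)}{n\theta},\qquad Z_1=\frac{H(\theta)\,\pi(\theta-1)}{n\theta}.$$

The coefficient on the right is an even polynomial in $n$ minus $r/(n^2-\frac14)$, where $r=-2H(0)\pi(-1)$. By (19), $r\in\mathbb C$.

Apply Lemma 6.1 with $X=P^0/P$ and $Y=P^0(-n)P(n-1)$. The function $g$ is a polynomial, since $r$ does not involve $z$. Its degree is $\deg Q-2-\varepsilon\le0$. So $g$ is a constant, which we normalize to $1$. Then $\alpha^0$ is an even polynomial plus $r/(n^2-\frac14)$, and

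$$\beta^0(n+1)=P^0(n)P^0(-n-1)=\frac{b(\theta^2)}{\theta^2(4\theta^2-1)}.$$

By (19), $b$ is a polynomial with $b(0)=r^2$. Replacing $n$ by $n+\frac12$ gives (16). □

*Proof of Theorem 2.1.* The law obtained in Proposition 6.2 or 6.3 again satisfies a Riccati equation, so it obeys Lemma 4.1. A translation of $n$ and an affine change of $z$ then bring it into Table 1. Polynomial laws give (M) or (D), and the laws (16) give (H) or (W). If $\varepsilon=2$, Lemma 4.2 and Table 2 show that $z_0=0$ for the classical law. Applying Lemma 4.2 once more, we see that the transformed polynomial $z(x)$ is a square $y^2$. □

## 7. Gamma Quotients and Hurwitz Zeta Functions

### 7.1. Existence

For completeness we recover the known expansions. Take (H) or (W) with $r=0$, and put $F=F(0;x^\varepsilon)$. The identity $Cq^-=c'q^+$ may be specialized at $n=0$, where $\beta(0)=-b_1$ and $\Omega(0)=0$. It gives

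$$F^+=\frac{\tau_0F^--1}{b_1F^-+\tau_0},$$

first for $b_1\ne0$ and then for $b_1=0$ by continuity of each coefficient. When all parameters vanish, we obtain $F=\zeta(2,u)$ and $F=2\zeta(3,u)$ respectively.

If $b_1=-\gamma^2\neq0$, then $G=(1-\gamma F)/(1+\gamma F)$ satisfies $G(x+1)/G(x)=(\tau_0+\gamma)/(\tau_0-\gamma)$. This ratio is an arbitrary $(u^2-a^2)/(u^2-b^2)\ne1$ for (H), and an arbitrary $\prod(u+a_i)/(u-a_i)\ne1$ with $\sum a_i=0$ for (W). When $G$ is irrational the fraction does not terminate. This proves the "if" parts of Theorems 2.2 and 2.3.

### 7.2. Gamma quotients

Let $G$ be a gamma quotient or a Hurwitz zeta function that admits a rational law. By Theorem 2.1, after an affine change of $x$ it is equivalent to a classical $f=f(\mu;x^\varepsilon)$. The original step of $G$ becomes some $h\ne0$.

Put $\hat C=u^{\varepsilon-1}C(\mu)$, so that $\hat C$ maps $f(x)$ to $f(x+1)$. Table 2 gives three facts.

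* **(a)** $\hat C$ is polynomial in $x$. Its determinant has degree at most $2,4,6,8$ in the types (M), (H), (D), (W).
* **(b)** The derivative $c/c'$ of this Möbius map at $f$ tends, as $x\to\infty$, to $1$ in types (H) and (W) and to $-1$ in type (D). By the chain rule this limit is invariant under equivalence.
* **(c)** If $\varepsilon=2$, then $f$ is even in $x$ and $\hat C$ is a scalar matrix at $x=-\frac12$.

**Lemma 7.1.** *Let $G$ and $\tilde G$ be equivalent gamma quotients with the same step $h$. Then $\tilde G\in\mathbb C(x)\,G^{\pm1}$.*

*Proof.* Write $G(x+h)=\rho G$, $\tilde G(x+h)=\tilde\rho\tilde G$ and $\tilde G=\varphi_x(G)$. By Lemma 3.1, $\varphi_{x+h}(\rho T)=\tilde\rho\,\varphi_x(T)$ identically in $T$. If $\varphi_x(0)$ or $\varphi_x(\infty)$ were finite and nonzero, it would be a constant multiple of $\tilde G$, which is irrational. □

*Proof of Theorem 2.2.* Write $f=M(G)$, where $M$ has columns $m_1,m_2$. After multiplying $G$ by a rational function, each $m_i$ is a vector of coprime polynomials. Lemma 7.1, applied to $G(x+1)$, gives

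$$\hat Cm_i(x)=\lambda_i(x)\,m_{i'}(x+1)\qquad(i=1,2),$$

where $i\mapsto i'$ is a permutation and the $\lambda_i$ are polynomials with $\deg\lambda_1+\deg\lambda_2=\deg\det\hat C$. Accordingly

$$G(x+1)/G(x)=\lambda_1/\lambda_2\qquad\text{or}\qquad G(x+1)G(x)=\lambda_2/\lambda_1. \tag{20}$$

In the first case $\deg\lambda_1=\deg\lambda_2$. By (b), types (H) and (W) give the first case and type (D) the second.

Suppose that for some step $h'$ the ratio $G(x+h')/G(x)$ is a quotient of polynomials of degree at most two. Then $G$ has two gamma factors above and two below, and the sums of their parameters differ by an integer. So $G$ reduces to (2). By (a), this settles types (M) and (H), with $h'=1$ or $2$.

Now let $\varepsilon=2$. By (c) and Lemma 7.1, the map $x\mapsto-x$ permutes the lines spanned by $m_1$ and $m_2$. After rescaling there are two possibilities:

* (i) $m_1$ and $m_2$ are even, and $G(-x)=G(x)$;
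* (ii) $m_2(x)=m_1(-x)$, and $G(-x)=1/G(x)$.

*Every $\mathbb Z$-orbit containing a zero of $\det M$ contains a common root of $\lambda_1$ and $\lambda_2$.* To see this, let $x_0$ be the last zero in the orbit. Then $\hat Cm_1(x_0)$ and $\hat Cm_2(x_0)$ are multiples of both independent vectors $m_i(x_0+1)$, so they vanish.

In case (ii) we have $\det M(0)=0$, so there is a common root in $\mathbb Z$. In the cases (W)(ii) and (D)(i), the scalar matrix $\hat C(-\frac12)$ maps $m_1(-\frac12)$ to a multiple of $m_2(-\frac12)$. Then $\hat C$ or $\det M$ vanishes at $-\frac12$, so there is a common root in $\frac12+\mathbb Z$.

**Type (W).** In case (ii) two common roots cancel, so $G$ reduces to (2). In case (i) the ratio $\lambda_1/\lambda_2$ tends to $1$ and is inverted by $u\mapsto-u$. It therefore equals $\prod_{i=1}^4(u+a_i)/(u-a_i)$. The even series $G$ has degree $2\sum a_i$, so $\sum a_i\in\mathbb Z$ and $G$ reduces to (3).

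**Type (D).** One common root cancels, so $G(x+1)G(x)$ has at most four zeros and poles in total. It is even in $u$ in case (i), and it is inverted by $u\mapsto-u$ in case (ii). Up to a constant it is thus a product of at most two factors, of the form $(u^2-a^2)^{\pm1}$ in case (i) and $(u+a)/(u-a)$ in case (ii). With fewer than two factors, $G$ reduces to (2).

With two factors, use $g(x)=\Gamma(\frac x2+\frac34)/\Gamma(\frac x2+\frac14)$, which satisfies $g(x)g(x+1)=u/2$. The second equation in (20) determines $G$ up to sign. So $G$ is a rational multiple of

$$g(y+c_1)\,g(y-c_1)\,g(y+c_2)\,g(y-c_2)$$

for some $c_1,c_2$, where $y=x$ in case (i) and $y=u$ in case (ii). In the variable $(y+1)/2$ this is the product in (3) with parameters $\frac14\pm\frac{c_j}2$. Their sum is $1$, so $G$ reduces to (3). □

### 7.3. Hurwitz zeta functions

*Proof of Theorem 2.3.* In the variable of §7.2 we have $G(x+h)-G(x)=c_0(x-x_0)^{-s}$ with $c_0\ne0$.

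Suppose that $\tilde G=\varphi_x(G)$ satisfies an equation of the same form, with constants $\tilde c_0,\tilde x_0$. Such an equation has no rational solution. As in Lemma 7.1, it follows that $\varphi_x$ fixes $\infty$ and has constant slope. Comparing poles shows that this slope is $\tilde c_0/c_0$ and that $\tilde x_0\equiv x_0$ modulo $h$.

For $\tilde G=G(x+1)$ we obtain $1\in h\mathbb Z$. Hence $G(x+1)-G(x)$ is a rational function with exactly one pole, of order $s$, in some orbit $x_1+\mathbb Z$. If $\varepsilon=2$, taking $\tilde G=G(-x)$ gives

$$G(-x)-(-1)^{s-1}G(x)\in\mathbb C(x). \tag{21}$$

Choose $M\in SL_2(\mathbb C[x])$ whose first column corresponds to $G=\infty$. If $\varepsilon=2$, (21) allows us to take $M$ even. Then $f=M(G_1)$ with $G_1=\rho G+\rho_1$ and $\rho,\rho_1\in\mathbb C(x)$. We have

$$M(x+1)^{-1}\hat CM(x)=\begin{pmatrix}\lambda_1&\lambda_3\\0&\lambda_2\end{pmatrix}\in M_2(\mathbb C[x]),\qquad\frac{\lambda_1}{\lambda_2}=\frac{\rho(x+1)}{\rho(x)}. \tag{22}$$

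In particular $\lambda_1$ and $\lambda_2$ have the same number of roots in each orbit.

Solve the step-one equation of $G$ in $\mathbb C((t))$ along $x=x_1+j+t$, with values that are regular for $j\ll0$. For $j\gg0$ the values have a pole of order $s$. The same holds for the corresponding values of $G_1$. But $G_1(x+1)=(\lambda_1G_1+\lambda_3)/\lambda_2$, so $\lambda_2$ has at least $s$ roots in $x_1+\mathbb Z$.

If $s\ge4$, then (a) forces $s=4$ and type (W), with all roots of $\lambda_1\lambda_2$ in a single orbit. Since $G_1$ is even, (21) shows that $\rho$ is odd. Thus $\rho$ has a zero or a pole at $0$, and by (22) the single orbit is $\mathbb Z$. Consequently $\rho$ has no zero or pole in $\frac12+\mathbb Z$, and $\lambda_1/\lambda_2=-1$ at $x=-\frac12$, where $\lambda_2\ne0$. This is impossible, because the matrix (22) is scalar there by (c). □

## 8. Arbitrary Periods

Let $w$ be a continuous, positive, integrable function on $(0,\infty)$, with $e^{-c_1t}\le w(t)\le e^{-c_2t}$ for large $t$ and some $c_1,c_2>0$. Its moment problem is determinate. By Stieltjes' theorem [15] there are $a_n>0$ with

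$$\Phi(x):=\int_0^\infty\frac{x\,w(t)\,dt}{x^2+t^2}=\cfrac{a_0}{x+\cfrac{a_1}{x+\cdots}}\qquad(\operatorname{Re}x>0).$$

The weight is recovered from the boundary values by

$$\pi w(t)=\Phi(0^++it)+\Phi(0^+-it). \tag{23}$$

**Proposition 8.1.** *If $(a_n)$ is quasi-rational, then $1/w$ extends to an even holomorphic function on $\mathbb C\setminus i\kappa\mathbb Z$ for some $\kappa>0$.*

*Proof.* The product $a_0\cdots a_n$ is the minimum of $\frac12\int_{\mathbb R}P(t)^2w(|t|)\,dt$ over real monic $P$ of degree $n$. Restricting the integral to $[n,2n]$ gives $a_0\cdots a_n\ge(c_3n)^{2n}$ with $c_3>0$. The moment $\int t^{4n}w\,dt$ is at most $(c_4n)^{4n}$. Its expansion as a sum over Dyck paths contains the term $a_0\cdots a_n\,a_n^n$. Hence $a_n=O(n^2)$. The lower bound for the product now shows that $a_n/n^2$ has a positive limit on each residue class. We take the period $L$ to be even.

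Consider the recurrence $y_{n+1}=xy_n+a_ny_{n-1}$. By Pincherle's theorem [9], $\Phi(x)=-y_0/y_{-1}$ for $x>0$, where $y$ is a minimal solution. If $y_n$ is a solution for $-x$, then $(-1)^ny_n$ is a solution for $x$.

Let $X_m$ be the vector $(y_n,ny_{n-1})^{\mathsf T}$ at $n=Lm$, divided by a suitable scalar independent of $x$. Multiplying $L$ transfer matrices gives

$$X_{m+1}=\Big(D_0+\frac{D_1+xD_2}m+O(m^{-2})\Big)X_m.$$

The full matrix is rational in $m$ and polynomial in $x$. The matrices $D_0$ and $D_1$ are real and diagonal, with $D_0$ positive. The matrix $D_2$ is antidiagonal, with both antidiagonal entries positive.

Suppose that $D_0$ is not scalar. For large $m$, the inverse transfer maps contract a small disc around the eigendirection of the smaller eigenvalue, uniformly for bounded $x$. So the direction of the minimal solution is holomorphic on all of $\mathbb C$. Then $\Phi$ extends to an odd meromorphic function, contrary to (23).

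Hence $D_0$ is scalar, and we may normalize the matrix to

$$I+\frac Sm+O(m^{-2}),\qquad S=\begin{pmatrix}\gamma&k_1x\\k_2x&-\gamma\end{pmatrix},\qquad \gamma\in\mathbb R,\quad k_1,k_2>0.$$

The eigenvalues of $S$ are $\pm\rho$, where $\rho^2=\gamma^2+k_1k_2x^2$. For $2\rho\notin\mathbb Z$ the matrices $S+\rho+j$ with $j\ge1$ are invertible. So there is a formal solution $m^{-\rho}\sum\xi_jm^{-j}$ with $(S+\rho)\xi_0=0$ and $\xi_0\ne0$.

This is the asymptotic expansion of a unique true solution, which is locally holomorphic in $x$. To construct it, truncate the series at a high order and remove the error by summing backward from infinity. The sum converges locally uniformly, because products of the transfer matrices and their inverses grow at most polynomially. The solutions for $\rho$ and $-\rho$ are independent, and the first is minimal when $\rho>0$.

If $\gamma\ne0$, then $\rho$ is an even holomorphic function near $x=0$. So $\Phi$ extends to an odd meromorphic function on a punctured disc, again contrary to (23). Thus $\gamma=0$ and $\rho=x/(2\kappa)$ for some $\kappa>0$.

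We obtain a solution $y_n(x)$ holomorphic on $\mathbb C\setminus\kappa\mathbb Z$, and $(-1)^ny_n(-x)$ is an independent solution. Formula (23) becomes

$$\pi w(t)=-\frac{y_0(it)\,y_{-1}(-it)+y_0(-it)\,y_{-1}(it)}{y_{-1}(it)\,y_{-1}(-it)}.$$

Up to sign, the numerator is the Casoratian of the two solutions. It has no zero outside $i\kappa\mathbb Z$, and the assertion follows. □

*Proof of Theorem 2.4.* By Euler's formula for $\zeta(2j)$, the series $\Phi_k$ belongs to the weight

$$w_k(t)=2t^{k+1}\sum_{m\ge1}(2\pi m)^ke^{-2\pi mt}.$$

The function $w_{-1}'=-2/(e^{2\pi t}-1)$ is not odd, and $w_0=2t/(e^{2\pi t}-1)$ is not even. So Proposition 8.1 excludes $k=-1$ and $k=0$.

For $k\ge3$ we have $\sum m^kT^m=TA_k(T)/(1-T)^{k+1}$, where the Eulerian polynomial is

$$A_k(T)=T^{k-1}+(2^k-k-1)T^{k-2}+\cdots+1.$$

Since $2^k-k-1>k-1$, it has a root off the unit circle. Hence the meromorphic continuation of $w_k$ has a zero off the imaginary axis, which Proposition 8.1 forbids.

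The remaining two cases are the classical formulas recorded in [8]. For $k=1$ one has

$$a_n=\frac{n(n+1)^2(n+2)}{4(2n+1)(2n+3)}\qquad(n\ge1),$$

and for $k=2$ one has

$$a_{2n-1}=\frac{n^2(n+1)}{2(2n+1)},\qquad a_{2n}=\frac{n(n+1)^2}{2(2n+1)}\qquad(n\ge1).\qquad\square$$

The argument of this section uses positivity. Theorems 2.1–2.3 need no positivity, but they do not cover Jacobi fractions of higher period, or fractions whose partial numerators depend on $x$ in an essential way. We close with the first of these questions.

**Problem 8.2.** Do Theorems 2.2 and 2.3 remain true when $\alpha$ and $\beta$ are only quasi-rational?

## References

1. B. C. Berndt, *Ramanujan's Notebooks, Part II*, Springer, 1989.
2. F. Beukers, Irrationality of some $p$-adic $L$-values, arXiv:math/0603277.
3. X. Cao, Y. Tanigawa and W. Zhai, The fastest possible continued fraction approximations of a class of functions, arXiv:1508.00176; see also their arXiv:2111.14143.
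4. H. Cohen, Continued fractions of polynomial type: theory and encyclopedic dictionary, arXiv:2607.06581.
5. J. J. Duistermaat and F. A. Grünbaum, Differential equations in the spectral parameter, *Comm. Math. Phys.* 103 (1986).
6. A. Grigutis, Yu. Matiyasevich and L. Turčinskas, Four explicit continued fractions for values of the Lerch transcendent and the Hurwitz zeta function, arXiv:2609.08595.
7. M. van Hoeij, Finite singularities and hypergeometric solutions of linear recurrence equations, *J. Pure Appl. Algebra* 139 (1999).
8. L. J. Lange, Continued fraction representations for functions related to the gamma function, in *Continued Fractions and Orthogonal Functions*, Dekker, 1994.
9. L. Lorentzen and H. Waadeland, *Continued Fractions with Applications*, North-Holland, 1992.
10. A. P. Magnus, Associated Askey–Wilson polynomials as Laguerre–Hahn orthogonal polynomials, in *Lecture Notes in Math.* 1329, Springer, 1988.
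11. D. R. Masson, Wilson polynomials and some continued fractions of Ramanujan, *Rocky Mountain J. Math.* 21 (1991).
12. M. Prévost, A new proof of the irrationality of $\zeta(2)$ and $\zeta(3)$ using Padé approximants, *J. Comput. Appl. Math.* 67 (1996).
13. E. M. Rains, Generalized Hitchin systems on rational surfaces, arXiv:1307.4033.
14. W. M. Schmidt, On continued fractions and Diophantine approximation in power series fields, *Acta Arith.* 95 (2000).
15. T. J. Stieltjes, Recherches sur les fractions continues, *Ann. Fac. Sci. Toulouse* 8 (1894) and 9 (1895).
16. A. Zhedanov, Rational spectral transformations and orthogonal polynomials, *J. Comput. Appl. Math.* 85 (1997).
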